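# A short proof of Iwanari's tannakization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwanari proved that the automorphisms of any symmetric monoidal functor from a small symmetric monoidal ∞-category to perfect modules over an $E_\infty$-ring form a derived affine group scheme, and that this group scheme has a universal property. We give a short proof of the full theorem. The automorphism space of such a functor depends only on its full image. It therefore commutes with every limit, and every sufficiently filtered colimit, of coefficient rings with which the mapping spaces of the full image commute. This forces representability.

## 1. The theorem

Let $\mathcal S$ be the ∞-category of small spaces. Let $\mathrm{SM}=\mathrm{CAlg}(\mathrm{Cat}_\infty)$ be the ∞-category of small symmetric monoidal ∞-categories, and write $\mathrm{Map}^\otimes$ for its mapping spaces. Fix an $E_\infty$-ring $R$, not necessarily connective. Dualizable modules and base change give a functor
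$$\mathrm{CAlg}_R\to \mathrm{SM},\qquad A\mapsto \mathrm{PMod}_A .$$

Put $\mathcal P=\mathrm{Fun}(\mathrm{CAlg}_R,\mathcal S)$. An object of $\mathcal P$ is *affine* if it is corepresentable, that is, of the form $\operatorname{Spec}B=\mathrm{Map}_{\mathrm{CAlg}_R}(B,-)$. The terminal object of $\mathcal P$ is $*=\operatorname{Spec}R$. Mapping spaces of $\mathcal P$ are formed in a larger universe; those that we use are small by the Yoneda lemma.

A *derived affine group scheme* over $R$ is a group object $H\colon\Delta^{op}\to\mathcal P$ with $H_1$ affine. Morphisms are maps of simplicial objects. Each $H_n\simeq H_1^{\times n}$ is then affine, so $H=\operatorname{Spec}B^\bullet$ for a cosimplicial $R$-algebra with $B^0=R$. The ∞-category of *perfect representations* of $H$ is
$$\mathrm{PRep}_H=\lim_{[n]\in\Delta}\mathrm{PMod}_{B^n}\ \in\ \mathrm{SM}.$$
The forgetful functor to $\mathrm{PMod}_R$ is the projection to the term $n=0$. A morphism $f\colon H\to H'$ induces $f^*\colon \mathrm{PRep}_{H'}\to\mathrm{PRep}_H$ over $\mathrm{PMod}_R$.

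In [I1, A.6], $\mathrm{PRep}_H$ is defined as the subcategory of dualizable objects of $\lim \mathrm{Mod}_{B^\bullet}$. This is the same thing, because an object of a limit of symmetric monoidal ∞-categories is dualizable exactly when all its components are [HA, 4.6.1.11]. See also [I2, §3.1].

Let $\mathcal C\in\mathrm{SM}$, and let $\omega\colon\mathcal C\to\mathrm{PMod}_R$ be a symmetric monoidal functor. We do not assume that $\mathcal C$ is stable, linear or rigid. Write $\omega_A=A\otimes_R\omega$, and define $X\in\mathcal P$ by
$$X(A)=\mathrm{Map}^\otimes(\mathcal C,\mathrm{PMod}_A).$$
The point $\omega\in X(R)$ is a map $*\to X$. The *automorphism group functor* $\mathrm{Aut}(\omega)$ is the loop group of $X$ at this point, that is, the Čech nerve of $*\to X$. It is a group object of $\mathcal P$ with
$$\mathrm{Aut}(\omega)_1(A)=\Omega_{\omega_A}\mathrm{Map}^\otimes(\mathcal C,\mathrm{PMod}_A).$$

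**Theorem** (Iwanari [I1, Theorems 1.1 and 4.14]).

**(a)** *$G=\mathrm{Aut}(\omega)$ is a derived affine group scheme over $R$.*

**(b)** *There is a symmetric monoidal functor $u\colon\mathcal C\to\mathrm{PRep}_G$ over $\mathrm{PMod}_R$ such that, for every derived affine group scheme $H$ over $R$, the map*
$$\mathrm{Map}(H,G)\longrightarrow \mathrm{Map}_{\mathrm{SM}_{/\mathrm{PMod}_R}}(\mathcal C,\mathrm{PRep}_H),\qquad f\mapsto f^*\circ u,$$
*is an equivalence. Equivalently, for every symmetric monoidal $v\colon\mathcal C\to\mathrm{PRep}_H$ over $\mathrm{PMod}_R$, the space of morphisms $f\colon H\to G$ equipped with an equivalence $f^*u\simeq v$ over $\mathrm{PMod}_R$ is contractible.*

## 2. Previous work and what is new

The theorem is an ∞-categorical version of constructions of Joyal–Street [JS] and Nori. The only earlier proof in this generality that I know is Iwanari's. In the numbering of the arXiv version of [I1], it has five stages.

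1. $\mathrm{Cat}_\infty$ is built from $\Delta^0$ and $\Delta^1$ by a transfinite sequence of colimits and retracts (4.1–4.5).
2. The cases $\Delta^0$ and $\Delta^1$ are treated directly. The affineness of $\mathrm{Aut}(M)$ for a perfect module $M$ is quoted from Toën–Vezzosi [TV] (4.6, 4.7).
3. A transfinite induction treats functors without monoidal structure (4.8).
4. Another transfinite induction, over ∞-categories mapping to $\mathrm{Fin}_*$, adds the monoidal structure (4.10).
5. The universal property is obtained using right fibrations, marked simplicial sets, and the equivalence between groups and pointed connected spaces (4.12, 4.13).

Related constructions exist under additional hypotheses. Wallbridge [W], following a program of Toën, treats rigid stable $R$-linear ∞-categories. Ayoub [A] constructs a Hopf algebra from a monoidal functor with a suitable right adjoint. Pridham [P] constructs bialgebras from dg categories using Hochschild complexes. The recent papers [NT] and [MS] concern the reconstruction of stacks from categories with additional structure. These works give information that the theorem does not, but to my knowledge none proves it for arbitrary $\mathcal C$ and $R$.

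**What is new is the proof.** Stages 1–4 are replaced by Lemma 1 and a two-out-of-three argument. We do not decompose $\mathcal C$, use induction, or unwind the coherence data of a monoidal transformation. The affineness of $\mathrm{Aut}(M)$ becomes a consequence rather than an input. The argument also proves Iwanari's more general representability theorem without one of its two axioms (Section 6).

Stage 5 is replaced by the universal property of a Čech nerve. The idea behind this part, that lifts of $\omega$ are pointed maps $BH\to X$, is already in [I1], and a similar adjunction appears in [W]. We only give it a shorter derivation.

## 3. Standard facts

Besides the Yoneda lemma and basic properties of limits and adjunctions, we use the following facts.

**(F1)** A functor from a presentable ∞-category to $\mathcal S$ is corepresentable if and only if it preserves small limits and preserves $\kappa$-filtered colimits for some regular cardinal $\kappa$ [HTT, 5.5.2.7].

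**(F2)** Let $\mathcal V$ be a presentable symmetric monoidal ∞-category whose tensor product preserves colimits in each variable, such as $\mathrm{Mod}_R$ or $\mathrm{Cat}_\infty$. Then $\mathrm{CAlg}(\mathcal V)$ is presentable, and the forgetful functor to $\mathcal V$ has a left adjoint $\mathrm{Sym}$ [HA, 3.2.3.5, 3.1.3.5]. Undercategories of presentable ∞-categories are presentable [HTT, 5.5.3.11].

**(F3)** A full subcategory of a symmetric monoidal ∞-category that contains the unit and is closed under equivalences and tensor products is a symmetric monoidal subcategory [HA, 2.2.1.1, 2.2.1.2]. A symmetric monoidal functor is an equivalence if its underlying functor is [HA, 2.1.3.8].

**(F4)** Left and right Kan extension along a full inclusion, when they exist, are left and right adjoint to restriction [HTT, 4.3.2.17]. The augmented Čech nerve of a morphism is its right Kan extension from the full subcategory $\{[0]\to[-1]\}$ of $\Delta_+^{op}$ [HTT, 6.1.2.11].

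Fact (F1) is a form of the adjoint functor theorem, which the original proof also uses (in [I1, 4.5]). No result of [I1] is used below.

## 4. Proof of (a)

Fix $\mathcal C\in\mathrm{SM}$. The undercategory $\mathrm{SM}_{\mathcal C/}$ is presentable by (F2). Its objects are symmetric monoidal functors $F\colon\mathcal C\to\mathcal D$. Define functors $a$ and $h_{x,y}$ from $\mathrm{SM}_{\mathcal C/}$ to $\mathcal S$, for $x,y\in\mathcal C$, by
$$
\begin{aligned}
a(F)&=\Omega_F\mathrm{Map}^\otimes(\mathcal C,\mathcal D)=\{F\}\times_{\mathrm{Map}^\otimes(\mathcal C,\mathcal D)}\{F\},\\
h_{x,y}(F)&=\mathrm{Map}_{\mathcal D}(Fx,Fy)=\mathrm{Map}(\Delta^1,\mathcal D)\times_{\mathrm{Map}(\partial\Delta^1,\mathcal D)}\{(Fx,Fy)\}.
\end{aligned}
$$

**Lemma 1.**

1. *The functors $a$ and $h_{x,y}$ are corepresentable.*
2. *If a morphism $\varphi$ of $\mathrm{SM}_{\mathcal C/}$ is sent to an equivalence by every $h_{x,y}$, then it is sent to an equivalence by $a$.*

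*Proof.* (1) The forgetful functors $\mathrm{SM}_{\mathcal C/}\to\mathrm{SM}\to\mathrm{Cat}_\infty$ have the left adjoints $\mathcal C\amalg-$ and $\mathrm{Sym}$. So $\mathrm{Map}^\otimes(\mathcal C,\mathcal D)$, $\mathrm{Map}(\Delta^1,\mathcal D)$ and $\mathrm{Map}(\partial\Delta^1,\mathcal D)$ are corepresentable functors of $F$. The one-point functor is corepresented by the initial object $\mathrm{id}_{\mathcal C}$. A pullback of corepresentable functors is corepresented by a pushout.

(2) Write $\varphi\colon\mathcal D\to\mathcal D'$, with structure functors $F$ and $F'\simeq\varphi F$. Let $\mathcal D_0\subset\mathcal D$ be the *full image* of $F$, the full subcategory of objects equivalent to some $Fx$. It is a symmetric monoidal subcategory by (F3), since $\mathbf 1\simeq F\mathbf 1$ and $Fx\otimes Fy\simeq F(x\otimes y)$. Define $\mathcal D'_0\subset\mathcal D'$ in the same way.

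The restriction $\varphi\colon\mathcal D_0\to\mathcal D_0'$ is essentially surjective by construction and fully faithful by hypothesis. By (F3) it is an equivalence in $\mathrm{SM}$. We obtain a commutative square of spaces, pointed by $F$ and $F'$:
$$
\begin{array}{ccc}
\mathrm{Map}^\otimes(\mathcal C,\mathcal D_0)&\xrightarrow{\ \simeq\ }&\mathrm{Map}^\otimes(\mathcal C,\mathcal D_0')\\
\downarrow&&\downarrow\\
\mathrm{Map}^\otimes(\mathcal C,\mathcal D)&\longrightarrow&\mathrm{Map}^\otimes(\mathcal C,\mathcal D').
\end{array}
$$
The subcategories are full and closed under equivalences. Each vertical map is therefore the inclusion of a union of components, namely those of the functors with values in the subcategory. So the vertical maps induce equivalences on based loop spaces. Hence the bottom map does too, and the map it induces is $a(\varphi)$. ∎

**Proposition 2.** *Let $T\colon\mathrm{CAlg}_R\to\mathrm{SM}$ be any functor and $\omega\colon\mathcal C\to T(R)$ a symmetric monoidal functor. Write $\omega_A$ for the composite $\mathcal C\to T(R)\to T(A)$. Suppose that*
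$$A\mapsto\mathrm{Map}_{T(A)}(\omega_Ax,\omega_Ay)$$
*is affine for all $x,y\in\mathcal C$. Then $A\mapsto\Omega_{\omega_A}\mathrm{Map}^\otimes(\mathcal C,T(A))$ is affine.*

*Proof.* Since $R$ is initial in $\mathrm{CAlg}_R$, the functor $\omega$ determines a lift of $T$ to
$$W\colon\mathrm{CAlg}_R\to\mathrm{SM}_{\mathcal C/},\qquad A\mapsto\omega_A.$$
The hypothesis says that every $h_{x,y}W$ is corepresentable. We must show that $aW$ is.

The functors $a$, $h_{x,y}$ and $h_{x,y}W$ are all corepresentable, and they form a small family because $\mathcal C$ is small. By (F1) they preserve small limits, and there is a single regular cardinal $\kappa$ such that they all preserve $\kappa$-filtered colimits.

Let $\varphi$ be either of the comparison maps
$$W(\lim A_i)\to\lim W(A_i)\qquad\text{or}\qquad \operatorname{colim}W(A_i)\to W(\operatorname{colim}A_i),$$
where $(A_i)$ is a small diagram in $\mathrm{CAlg}_R$, assumed $\kappa$-filtered in the second case. Let $k$ be $a$ or one of the $h_{x,y}$. Since $k$ preserves the limit or colimit of the $W(A_i)$, two-out-of-three gives
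$$kW\text{ preserves the limit or colimit of the }A_i\iff k(\varphi)\text{ is an equivalence.}$$
The left side holds for every $k=h_{x,y}$, so every $h_{x,y}(\varphi)$ is an equivalence. By Lemma 1(2), $a(\varphi)$ is an equivalence, so the left side holds for $k=a$.

Thus $aW$ preserves small limits and $\kappa$-filtered colimits. Since $\mathrm{CAlg}_R$ is presentable, $aW$ is corepresentable by (F1). ∎

Now take $T(A)=\mathrm{PMod}_A$. For $x,y\in\mathcal C$, put $M=\omega x$ and $N=\omega y$. Extension of scalars, the dualizability of $N$, and the free algebra adjunction give the usual equivalences, natural in $A$:
$$
\begin{aligned}
\mathrm{Map}_{\mathrm{Mod}_A}(A\otimes_RM,\,A\otimes_RN)
&\simeq\mathrm{Map}_{\mathrm{Mod}_R}(M,\,A\otimes_RN)\\
&\simeq\mathrm{Map}_{\mathrm{Mod}_R}(M\otimes_RN^\vee,\,A)\\
&\simeq\mathrm{Map}_{\mathrm{CAlg}_R}(\mathrm{Sym}(M\otimes_RN^\vee),\,A).
\end{aligned}
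$$
So Proposition 2 applies, and $\mathrm{Aut}(\omega)_1$ is affine. Since $\mathrm{Aut}(\omega)$ is a group object by definition, this proves (a). ∎

## 5. Proof of (b)

Let $H=\operatorname{Spec}B^\bullet$ be a derived affine group scheme, and let $BH$ be its colimit in $\mathcal P$. Let $H^+$ be $H$ augmented by $BH$; this is the left Kan extension of $H$ along $\Delta^{op}\subset\Delta^{op}_+$. Let $G^+$ be $G$ augmented by $X$; this is the right Kan extension of the arrow $\omega\colon *\to X$. Applying (F4) twice gives
$$
\begin{aligned}
\mathrm{Map}(H,G)&\simeq\mathrm{Map}(H^+,G^+)\\
&\simeq\mathrm{Map}_{\mathrm{Fun}(\Delta^1,\mathcal P)}\big((H_0\to BH),\ (*\to X)\big)\\
&\simeq\mathrm{Map}(BH,X)\times_{\mathrm{Map}(H_0,X)}\{\omega\}.
\end{aligned}
$$
The last step uses that $\mathrm{Map}(H_0,*)$ is contractible.

By the Yoneda lemma and the definitions of $X$ and $\mathrm{PRep}_H$,
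$$\mathrm{Map}(BH,X)\simeq\lim_{[n]\in\Delta}X(B^n)=\lim_{[n]\in\Delta}\mathrm{Map}^\otimes(\mathcal C,\mathrm{PMod}_{B^n})\simeq\mathrm{Map}^\otimes(\mathcal C,\mathrm{PRep}_H).$$
Restriction along $H_0\to BH$ corresponds to projection to the term $n=0$, that is, to composition with the forgetful functor. Therefore
$$
\begin{aligned}
\mathrm{Map}(H,G)&\simeq\mathrm{Map}^\otimes(\mathcal C,\mathrm{PRep}_H)\times_{\mathrm{Map}^\otimes(\mathcal C,\mathrm{PMod}_R)}\{\omega\}\\
&\simeq\mathrm{Map}_{\mathrm{SM}_{/\mathrm{PMod}_R}}(\mathcal C,\mathrm{PRep}_H).
\end{aligned}
\tag{1}
$$
Each step is an adjunction, the Yoneda lemma, a universal property, or the standard formula for a mapping space in an arrow or slice category. So (1) is natural in $H$.

By (a) we may take $H=G$. Let $u$ be the image of $\mathrm{id}_G$ under (1). By naturality and the Yoneda lemma, (1) is the map $f\mapsto f^*\circ u$. Its fibre over $v$ is the space of pairs $(f,\ f^*u\simeq v)$, and this is contractible because (1) is an equivalence. This proves (b). ∎

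## 6. Remarks

These remarks are not needed for the proof.

**Why the full image is needed.** The functor $A\mapsto\mathrm{PMod}_A$ does not itself preserve limits. For a field $K$, the homotopy pullback $K[t]\times_{K[t,t^{-1}]}K[t^{-1}]$ is $K$. The corresponding pullback of categories is $\mathrm{Perf}(\mathbb P^1_K)$, which contains $\mathrm{PMod}_K$ as a proper full subcategory. Lemma 1 says that the automorphisms of $\omega$ do not see the additional objects.

**Geometric systems.** Iwanari proves (a) more generally for *geometric $R$-systems* [I1, Theorem 4.10]. These are functors $T\colon\mathrm{CAlg}_R\to\mathrm{SM}$ satisfying two axioms:

- (A1) The $T(A)$ are stable, the transition functors are exact, and $\mathrm{Aut}(M)$ is affine for every $M\in T(R)$.
- (A2) $\mathrm{Hom}(M,N)$ is affine for all $M,N\in T(R)$.

Proposition 2 proves that theorem from (A2) alone. Taking $\mathcal C=\mathrm{Sym}(\Delta^0)$ shows that the affineness requirement in (A1) follows from (A2).

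**Other bases.** The proof uses nothing specific to spectra. It applies unchanged when $\mathrm{Mod}_R$ is replaced by any $\mathcal V$ as in (F2), stable or not, with $\mathrm{PMod}_A$ the dualizable objects of $\mathrm{Mod}_A(\mathcal V)$. One needs only that these categories are essentially small. This holds because $\mathrm{Map}(M,-)\simeq\mathrm{Map}(\mathbf 1,M^\vee\otimes-)$, so every dualizable $M$ is $\lambda$-compact whenever the unit is.

## References

[A] J. Ayoub, *L'algèbre de Hopf et le groupe de Galois motiviques d'un corps de caractéristique nulle, I*, J. reine angew. Math. 693 (2014).

[HA] J. Lurie, *Higher Algebra*, version of September 2017.

[HTT] J. Lurie, *Higher Topos Theory*, Annals of Mathematics Studies 170, Princeton University Press, 2009.

[I1] I. Iwanari, *Tannakization in derived algebraic geometry*, J. K-Theory 14 (2014); arXiv:1112.1761. Numbering and descriptions of proofs refer to the arXiv version.

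[I2] I. Iwanari, *Bar construction and tannakization*, Publ. RIMS Kyoto Univ. 50 (2014), 515–568.

[JS] A. Joyal and R. Street, *An introduction to Tannaka duality and quantum groups*, in Category Theory (Como, 1990), Lecture Notes in Mathematics 1488, Springer, 1991.

[MS] J. Mundinger and S. Sahai, *Tannakian reconstruction in derived algebraic geometry*, arXiv:2608.00999.

[NT] J. Nuiten and B. Toën, *Θ-categories and Tannakian duality*, arXiv:2508.03145.

[P] J. P. Pridham, *Tannaka duality for enhanced triangulated categories*, I and II. Part II is arXiv:1309.0637; its §1 summarizes Part I.

[TV] B. Toën and G. Vezzosi, *Homotopical algebraic geometry II: geometric stacks and applications*, Mem. Amer. Math. Soc. 193 (2008), no. 902.

[W] J. Wallbridge, *Tannaka duality over ring spectra*, arXiv:1204.5787.
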